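# Interaction driven topological phase transitions of hardcore bosons on ladders: a proof for arbitrarily weak dimerization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study hardcore bosons on a ladder with uniform hopping $t$ and a nearest-neighbor repulsion that alternates between $V$ and $\lambda V$ along the legs. For a staggered pattern on two legs, numerical work has found a transition between a topological bond order phase and a trivial rung-Mott insulator at selected values of $\lambda$. We prove that both phases exist, with a gap independent of the system size, for every $\lambda\neq1$ with $\min(V,\lambda V)\le 2t$. On any path between them, a ring of $L$ rungs has a point where the neutral gap is at most $4\pi^2t/L$. The main step is a proof that an arbitrarily weak dimerization of the interaction alone opens a gap in a single chain. For $W$ legs, the weak-rung and strong-rung phases have different Berry phases exactly when $W\equiv2,3 \pmod 4$. We also prove that a two-leg ladder with identical legs and repulsive rungs is never topological. No numerical input is used.

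## I. INTRODUCTION

Symmetry-protected topological phases are gapped phases that cannot be deformed into one another while both the gap and a protecting symmetry are kept. The standard example is the Su-Schrieffer-Heeger chain [1], where alternating hopping opens the gap and fixes the Berry phase. That model is free, so both properties follow from its bands.

The situation changes when the hopping is uniform and only the interaction alternates. The free chain is then gapless, and any topological phase is due to the interaction. Density matrix renormalization group (DMRG) calculations found such a bond order (BO) phase in a single chain [2], and later work examined it by bosonization and further numerics [3,4]. Parida, Padhan and Mishra [5] coupled two such chains. For a staggered pattern with $V=t$, their DMRG data show a transition from a topological BO phase to a rung-Mott insulator (RMI). It is driven by the rung hopping at $\lambda=0,2,4,6$, or by $\lambda$ at fixed rung hopping. They found no such transition for identical legs. Related transitions were predicted for staggered Heisenberg ladders [6] and studied recently in ladders with dimerized hopping [7].

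Rigorous results cover less ground. Index theorems based on the twist operator [8–10] distinguish the phases, but they assume a gap. Convergent expansions [11] give a gap only for strong dimerization. The recent proof of the Haldane gap [12] introduced a finite-size gap criterion, which has since been extended and applied to other chains and ladders [13–15]. Those gap certificates rest on computations at given couplings. No finite computation can cover the limit $\lambda\to1$, where the gap tends to zero. Does an arbitrarily weak dimerization of the interaction suffice for the transition?

In this paper we prove that it does, by verifying the criterion of Ref. [12] analytically. A leg is a quantum Ashkin-Teller (AT) chain [3,16]. Sharp transitions are known for the classical AT model [17] and for random-cluster models [18,19], and Ref. [20] is recent related work on the XXZ chain. Sharpness alone does not settle our problem, because changing the interaction at fixed hopping is not a monotone direction of the random-cluster representation. We overcome this with a new differential inequality (Lemma 1), and then turn decay of correlations into the required estimate on the partition function. We next treat the transition driven by $\lambda$ and ladders of any width, and finally the ladder with identical legs.

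## II. MODEL AND APPROACH

The ladder has $W$ legs and an even number $L\geq4$ of rungs, closed into a ring. With $q=n-\frac12$,

$$
\begin{aligned}
H={}&\sum_{\alpha,j}\Big[-t\,(a^\dagger_{\alpha,j}a_{\alpha,j+1}+\text{H.c.})+V_{\alpha,j}\,q_{\alpha,j}q_{\alpha,j+1}\Big]\\
&+\sum_{\alpha<W,\,j}\Big[-t_p(a^\dagger_{\alpha,j}a_{\alpha+1,j}+\text{H.c.})+V_p\,q_{\alpha,j}q_{\alpha+1,j}\Big].
\end{aligned}\tag{1}
$$

Here $t,V>0$ and $\lambda\ge0$. In the staggered pattern, $V_{\alpha,j}=\lambda V$ for odd $\alpha+j$ and $V_{\alpha,j}=V$ otherwise. The case $W=2$ is the model of Ref. [5]. We call a leg bond *strong* if it carries the larger interaction, and *weak* otherwise. In deformations we allow any nonnegative leg couplings of period two, and $t$ then denotes the largest leg hopping.

In terms of Pauli matrices with $Z=2q$, a bond reads $-\frac t2(XX+YY)+\frac V4ZZ$. Let $\Theta$ be complex conjugation followed by particle-hole exchange. The antilinear map $\vartheta(O)=\Theta O\Theta^{-1}$ fixes $X$, $Y$ and $H$, and reverses $Z$. A bond can therefore be written as

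$$
-\tfrac t2\,X\otimes\vartheta(X)-\tfrac t2\,Y\otimes\vartheta(Y)-\tfrac V4\,Z\otimes\vartheta(Z).\tag{2}
$$

### A. Gap criterion

Let $\mathcal Z(L,\beta)=\operatorname{Tr}e^{-\beta H}$, the trace running over all particle numbers, and set

$$
S(L,\beta)=\frac{\mathcal Z(2L,\beta)}{\mathcal Z(L,\beta)^2},\qquad T(L,\beta)=\frac{\mathcal Z(L,2\beta)}{\mathcal Z(L,\beta)^2}.
$$

**Criterion** (Ref. [12], Sec. 4, with $u_0=1/100$ and $C=5$). *Suppose that for each $\beta>0$ there are numbers $x_k\ge0$ with $\mathcal Z(L,\beta)=\sum_kx_k^L$ for all even $L\ge4$. If*

$$
S(\ell,\beta)>0.99,\qquad T(2\ell,\beta)>0.99\tag{3}
$$

*for one even $\ell\ge4$ and one $\beta$, then for every even $L\ge\ell$ the ground state is unique and the gap exceeds $(\ln20)/\beta$.*

The first hypothesis follows from Eq. (2), as in Refs. [12,13]. Expand $e^{-\beta H}$ in the leg bonds, placing $O$ on the odd rung and $\vartheta(O)$ on the even rung. Each gap between rungs carries a time-ordered list of insertions, with a finite positive measure. The trace over an odd rung is a bounded kernel $M(x,y)$ of its two adjacent lists. The trace over an even rung is the complex conjugate kernel. Hence $\mathcal Z=\operatorname{Tr}(MM^\dagger)^{L/2}$, and the $x_k$ are the singular values of the Hilbert-Schmidt operator $M$.

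Let $\mathcal G$ be the set of couplings for which (3) holds at some $(\ell,\beta)$. Below, "gapped" means "in $\mathcal G$". We use two consequences.

**(F1)** $\mathcal G$ is open, because (3) involves three finite traces (see also Ref. [15]). On a compact subset of $\mathcal G$, the gap has a common positive lower bound for all large $L$.

**(F2)** Let $H=\Lambda H_0+H_1$, where $H_0$ is a sum over decoupled rungs or bonds and $H_1$ ranges over a compact family. As $\Lambda\to\infty$ at fixed $(L,\beta)$, $S$ and $T$ converge uniformly to their values for $H_1$ projected on the ground space of $H_0$. If each projected model satisfies (3), the whole family lies in $\mathcal G$ for all large $\Lambda$.

### B. Topological invariant

Let $\Omega$ be the lowest state at half filling, and let $\Delta_0$ be the gap above it at the same particle number. For $t,t_p>0$, $\Omega$ is unique by the Perron-Frobenius theorem. In $\mathcal G$ and for large $L$, it is the overall ground state by particle-hole symmetry. Following Refs. [8–10], define

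$$
U=\exp\Big(\frac{2\pi i}{L}\sum_{\alpha,j}j\,q_{\alpha,j}\Big),\qquad z_L=\langle\Omega|U|\Omega\rangle .
$$

Since $\vartheta(U)=U$, the number $z_L$ is real. The mean excess energy of $U\Omega$ and $U^\dagger\Omega$ is at most $(1-\cos\frac{2\pi}L)WLt$. Therefore

$$
\Delta_0\,(1-z_L^2)\le 2\pi^2Wt/L .\tag{4}
$$

**(F3)** By Eq. (4) and continuity, on a compact connected subset of $\mathcal G$ and for large $L$, $z_L$ has a constant sign $\nu$, and $|z_L|\to1$.

**(F4)** Suppose the system splits into blocks, each within two adjacent rungs and each with a unique ground state. Each block has total charge $\sum q=0$. It contributes a factor $\langle\cos(2\pi Q/L)\rangle$ to $z_L$, where $Q$ is its charge on its second rung. This factor is positive for $L>2W$. A block that joins rungs $L$ and $1$ contributes an extra sign $(-1)^b$, where $b$ is its number of sites on rung $L$.

**(F5)** In $\mathcal G$ and for large $L$, $\nu=e^{i\gamma}$, where $\gamma$ is the Berry phase used in Ref. [5].

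To prove (F5), let $H(\varphi)$ have a twist $\varphi\in[0,2\pi]$ between rungs $L$ and $1$. Let $U_\varphi$ be $U$ with $2\pi$ replaced by $\varphi$. Then $\tilde H(\varphi)=U_\varphi H(\varphi)U_\varphi^\dagger$ has a phase $\varphi/L$ on each leg bond, so $\|\tilde H''\|\le Wt/L$. It thus differs by $O(1/L)$ from the linear interpolation between $H$ and $UHU^\dagger$. Since $U\Omega=\nu\Omega+O(L^{-1/2})$,

$$
\tilde H(\varphi)\ge E_0+\Delta\,(1-|\Omega\rangle\langle\Omega|)-O(L^{-1/2}),\qquad\langle\Omega|\tilde H(\varphi)|\Omega\rangle=E_0+O(1/L),
$$

where $E_0$ and $\Delta$ are the ground state energy and gap of $H$. So $\tilde H(\varphi)$ has a unique ground state $\tilde\psi(\varphi)$ close to $\Omega$. Fix its phase by $\langle\Omega|\tilde\psi\rangle>0$ and put $\psi=U_\varphi^\dagger\tilde\psi$. The symmetry $\Theta$ makes $\langle\psi|\partial_\varphi\psi\rangle$ real, hence zero. Finally $\psi(2\pi)=\nu\,\psi(0)$, which proves (F5).

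## III. RESULTS

We first state the results. Berry phases refer to all sufficiently large even $L$.

**Theorem 1.** *Consider the staggered two-leg ladder with $\lambda\ne1$ and $\min(V,\lambda V)\le2t$.*

*(a) There is $\epsilon>0$ such that the ladder is gapped with $\gamma=\pi$ whenever $|t_p|,|V_p|\le\epsilon$.*

*(b) For each $V_p$, it is gapped with $\gamma=0$ for all sufficiently large $t_p$.*

*(c) Take any continuous path in the half-plane $t_p>0$ from a point of (a) to a point of (b). For every large $L$, the path contains a point with $\Delta_0\le4\pi^2t/L$.*

**Theorem 2.** *Consider the staggered two-leg ladder with $V<4t$, $V_p=0$ and any $t_p>0$. There is $\lambda_0$ such that it is gapped with $\gamma=\pi$ for all $\lambda\ge\lambda_0$. For every large $L$, some $\lambda\in[1,\lambda_0]$ has $\Delta_0\le4\pi^2t/L$.*

**Theorem 3.** *Under the conditions of Theorem 1 on $\lambda$ and $V$, the staggered ladder with any $W\geq2$ is gapped both at weak rung coupling and at large $t_p$. The two Berry phases differ by $\pi\lfloor W/2\rfloor$ modulo $2\pi$. For $W\equiv2,3\pmod4$, statement (c) holds with the bound $2\pi^2Wt/L$.*

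**Theorem 4.** *Let the two legs of a two-leg ladder be identical, with $t_p>0$ and $V_p\ge0$. Then $z_L\ge0$ for every $L$. In particular, $\gamma=0$ wherever the ladder is gapped.*

Theorem 1 includes the four dimerizations studied in Ref. [5]. We begin with decoupled legs, which is the main part of the work.

### A. $t_p=0$, $V_p=0$

**Proposition.** *Let the bonds of a single periodic leg alternate between couplings $(t_s,V_s)$ and $(t_w,V_w)$, with*

$$
t_s>0,\qquad0\le t_w\le t_s,\qquad0\le V_w<V_s,\qquad V_w\le2t_s .
$$

*Then $S(6n,3n)\to1$ and $T(12n,3n)\to1$ as $n\to\infty$. In particular, the leg is gapped.*

#### 1. Ashkin-Teller form

We write $\sigma,\tau$ for the $z$ components of two sets of Pauli matrices. On the $j$th strong bond set $XX=\sigma^x_j$ and $YY=\tau^x_j$. On the following weak bond set $YY=\sigma_j\sigma_{j+1}$ and $XX=\tau_j\tau_{j+1}$. This preserves the operator algebra [16]. Since $ZZ=-(XX)(YY)$, we obtain a chain of $M=L/2$ sites,

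$$
H_{\rm AT}=-\sum_j\big[h(\sigma^x_j+\tau^x_j)+g\,\sigma^x_j\tau^x_j\big]-\sum_j\big[J(\sigma_j\sigma_{j+1}+\tau_j\tau_{j+1})+K\sigma_j\sigma_{j+1}\tau_j\tau_{j+1}\big],\tag{5}
$$

with $(J,K,h,g)=(t_w/2,\,V_w/4,\,t_s/2,\,V_s/4)$.

The sector $\prod X=x$, $\prod Y=y$ of the ring becomes the sector $\prod\sigma^x=x$, $\prod\tau^x=y$. In it, the closing $\sigma$ and $\tau$ bonds are multiplied by $y$ and $x$, respectively. In the $x$ basis these signs affect only off-diagonal entries, so they can only lower the trace of $e^{-\beta H}$ in a sector. The sector $x=y=1$ contains the ground state of the periodic AT chain, by the Perron-Frobenius theorem. Hence

$$
\frac{\mathcal Z_{\rm AT}(M,2\beta)}{\mathcal Z_{\rm AT}(M,\beta)}\le\mathcal Z(2M,\beta)\le\mathcal Z_{\rm AT}(M,\beta).\tag{6}
$$

#### 2. Correlation inequalities

Let $\Lambda_n$ be the box of sites $|j|<n$ and imaginary times $|u|<n$. In the *pinned* box, $\sigma=\tau=1$ on the boundary. In the *free* box, the couplings to the sites $\pm n$ are removed, and the initial and final vectors have $\sigma^x=\tau^x=1$. Expectations $\langle\cdot\rangle^+$ and $\langle\cdot\rangle^f$ are amplitudes with operators inserted, divided by the amplitude without insertions. A $z$-monomial is a product of $\sigma$'s and $\tau$'s, and an $x$-monomial is a product of $\sigma^x$'s and $\tau^x$'s.

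We use Ginibre's method of two copies [21]. For the two copies of each spin, take the basis $|00\rangle\pm|11\rangle$, $|01\rangle\pm|10\rangle$. In this basis the exchange of the copies is diagonal with entries $\pm1$. For a $z$-monomial $R$ and an $x$-monomial $A$, both $R\otimes1$ and $1\otimes A$ are permutation matrices.

Call a pair $(P,Q)$ *positive* if $P\otimes Q$ has nonnegative entries. The following pairs are positive:

- $(R,1)$ and $(1,A)$;
- $(e^{aR},e^{bR})$ and $(e^{bA},e^{aA})$ for $a\ge b\ge0$;
- the pairs of boundary vectors (pinned, pinned), (pinned, free) and (free, free).

For a positive pair, both $P\otimes Q+Q\otimes P$ and $P\otimes Q-Q\otimes P$ are nonnegative.

Write an amplitude as a Trotter product, and attach a positive pair to each factor. Divide the factors into three groups. Let $w_{abc}$ be the amplitude in which each group uses its $P$'s (index 1) or its $Q$'s (index 0). The product $w_{abc}w_{1-a,1-b,1-c}$ is an even polynomial with nonnegative coefficients in the signs $2a-1$, $2b-1$, $2c-1$. This gives the Ginibre-Lebowitz inequality [21,22]

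$$
w_{111}w_{000}-w_{011}w_{100}\ \ge\ |w_{101}w_{010}-w_{110}w_{001}|.\tag{7}
$$

In particular, the left side is nonnegative, which gives the Griffiths inequalities. Expectations of $z$-monomials increase with the $z$ couplings and with pinning, and decrease with the $x$ couplings. Expectations of $x$-monomials behave in the opposite way.

#### 3. The interaction controls all other couplings

The following inequality is in the spirit of Aizenman and Grimmett [23]. It says that the response to the strong-bond interaction $g$ bounds the response to every other coupling.

**Lemma 1.** *Let $F$ be a $z$-monomial at time $0$ in the pinned box. For $(J,K,h,g)$ in a compact subset of $(0,\infty)^4$, there is $\kappa_0$, independent of $n$, such that*

$$
|\partial_J\langle F\rangle|+|\partial_K\langle F\rangle|+|\partial_h\langle F\rangle|\le-\kappa_0\,\partial_g\langle F\rangle .
$$

*Proof.* Put $I(G)=\langle FG\rangle-\langle F\rangle\langle G\rangle$ and $\bar I=-I$. Define the nonnegative quantities

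$$
D_h=-\partial_h\langle F\rangle,\qquad D_g=-\partial_g\langle F\rangle,\qquad D_z=(J\partial_J+K\partial_K)\langle F\rangle .
$$

Scaling up all four couplings is the same as lengthening the box in time, which lowers $\langle F\rangle$. Thus

$$
D_z\le hD_h+gD_g,\tag{8}
$$

and it suffices to bound $D_h$ by a multiple of $D_g$.

Fix a site $j$ and a time $u$, and let $A=\sigma^x_j$, $B=\tau^x_j$ and $C=AB$, all at time $u$. Then $D_h=\sum_j\int du\,[\bar I(A)+\bar I(B)]$ and $D_g=\sum_j\int du\,\bar I(C)$. Take a time window of length $\eta\le\frac12$ with $u$ as one endpoint. Let it point toward the nearer of the times $\pm n/2$, so that it stays in the box and does not cross time $0$. Let $N$ denote the operation of switching off, during the window, the six $z$ terms $J_RR$ that touch site $j$. Their total strength is $\kappa=4J+2K$.

*Step 1: a lower bound on $\bar I(C)$.* The two-copy amplitude with insertions $F\otimes1-1\otimes F$ and $1\otimes C-C\otimes1$ equals $2\bar I(C)$. All its factors are nonnegative matrices, so applying $N$ to both copies lowers it.

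After this, $B_+=B\otimes1+1\otimes B$ commutes with the generator in the window, and the evolution contains the factor $e^{\eta hB_+}$. We have $B_+=2\Pi(1\otimes B)$, where $\Pi=\frac12(1+B\otimes B)$ is a diagonal projector. Therefore, entry by entry,

$$
e^{\eta hB_+}\ge\tfrac12\tanh(2\eta h)\,B_+e^{\eta hB_+}.
$$

Also,

$$
(1\otimes C-C\otimes1)B_+=(1\otimes A-A\otimes1)+(B\otimes C-C\otimes B).
$$

Factorizing the two-copy amplitudes gives

$$
2\coth(2\eta h)\,\bar I(C)\ge\langle N\rangle\bar I(AN)-\langle AN\rangle\bar I(N)+\langle BN\rangle\bar I(CN)-\langle CN\rangle\bar I(BN).\tag{9}
$$

*Step 2: removing $N$.* Let $G=ON_r$, where $O\in\{1,A,B,C\}$ and $N_r$ acts only on the part of the window within distance $r$ of $u$. In the $x$ basis all factors except $O$ are nonnegative, so $\langle G\rangle\le1$. In the $z$ basis all factors except $R$ are nonnegative, so $|\langle RG\rangle|\le\langle G\rangle$.

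Apply Eq. (7) to the groups $(F,1)$, $(R,1)$ and $(1,G)$. This gives

$$
|I(RG)|\le I(R)\langle G\rangle+\langle R\rangle\bar I(G)\le I(R)+\bar I(G),
$$

where $\bar I(G)\ge0$ by the Griffiths inequalities. Differentiating in $r$ inserts $-\sum_RJ_RR$ at the moving end of the window. Let $\rho$ be the integral of $\sum_RJ_RI(R)$ over the window. Gronwall's inequality yields

$$
|\langle ON\rangle-\langle O\rangle|\le\kappa\eta,\qquad e^{-\kappa\eta}\bar I(O)-\rho\le\bar I(ON)\le e^{\kappa\eta}\big(\bar I(O)+\rho\big).\tag{10}
$$

*Step 3: a bound on $\langle C\rangle$.* By the Griffiths inequalities, $\langle C\rangle$ increases if we remove all pinning, use free boundary vectors, and keep only the $z$ term $J\sigma_j\sigma_{j+1}$ during $[u-1,u+1]$. In this two-site problem, $C=-1$ has positive probability. So $\langle C\rangle\le1-c_0$, with $c_0>0$ independent of $j$, $u$ and $n$.

*Step 4: summation.* Drop the nonnegative third term of Eq. (9), and use Eq. (10) with $e^{\kappa\eta}\le2$. Then

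$$
2\coth(2\eta h)\bar I(C)\ge(1-\kappa\eta)e^{-\kappa\eta}\bar I(A)-(1-c_0+\kappa\eta)e^{\kappa\eta}\bar I(B)-5\rho .
$$

Add the same inequality with $A$ and $B$ exchanged. For small $\eta$,

$$
4\coth(2\eta h)\bar I(C)\ge\tfrac{c_0}2\big[\bar I(A)+\bar I(B)\big]-10\rho .
$$

Each $z$ term touches at most two sites, and each time lies in the windows of a set of $u$ of measure at most $2\eta$. Summing over $j$ and integrating over $u$ therefore gives

$$
4\coth(2\eta h)D_g\ge\tfrac{c_0}2D_h-40\eta D_z .
$$

Insert Eq. (8) and take $\eta\le c_0/(160h)$. This bounds $D_h$ by a multiple of $D_g$. ∎

#### 4. Exponential decay

**Lemma 2.** *If $J=h$, $0<K\le h$ and $g>K$, then $\langle\sigma_0\tau_0\rangle^+$ and $\langle\sigma_0\tau_1\rangle^+$, at time $0$ in $\Lambda_n$, decay exponentially in $n$.*

*Proof.* We first work on an auxiliary curve. For $0<k<h_0$ and $\frac12\le p\le1$, let

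$$
K=p^2k,\qquad J-K=p(h_0-k),\qquad g=k/p^2,\qquad h-g=(h_0-k)/p .\tag{11}
$$

At $p=1$ this is the self-dual point $(h_0,k,h_0,k)$. Write $m_n=\langle\sigma_0\rangle^+$ in $\Lambda_n$. It decreases to a limit $m$.

*Step 1: on the curve, $m=0$ for $p<1$.* Suppose $m>0$ at some $p<1$. By the Griffiths inequalities, $m>0$ at $(J',k,h_0,k)$ for all $J'$ in an interval just below $h_0$.

The free energy density is convex in $J'$ and is the same for both boundary conditions. Choose $J'$ where it is differentiable. Then the infinite-volume states satisfy $\langle\sigma_j\sigma_{j+1}\rangle^+=\langle\sigma_j\sigma_{j+1}\rangle^f$. Following Lebowitz [22], apply Eq. (7) to the groups (pinned, free), $(\sigma_0\sigma_j,1)$ and $(\sigma_0\sigma_{j+1},1)$. The left side vanishes, so

$$
\langle\sigma_0\sigma_{j+1}\rangle^+\langle\sigma_0\sigma_j\rangle^f=\langle\sigma_0\sigma_j\rangle^+\langle\sigma_0\sigma_{j+1}\rangle^f .
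$$

By induction, $\langle\sigma_0\sigma_\ell\rangle^f=\langle\sigma_0\sigma_\ell\rangle^+\ge m^2$ for all $\ell$.

Kramers-Wannier duality exchanges pinned and free boxes, exchanges $(J,K)$ with $(h,g)$, and maps $\mu=\prod_{j=1}^\ell\sigma^x_j$ to $\sigma_0\sigma_\ell$. Because $J'<h_0$, the Griffiths inequalities give

$$
\langle\mu\rangle^+_{(J',k,h_0,k)}=\langle\sigma_0\sigma_\ell\rangle^f_{(h_0,k,J',k)}\ge\langle\sigma_0\sigma_\ell\rangle^f_{(J',k,h_0,k)}\ge m^2 .
$$

Order and disorder cannot coexist in this way (compare Ref. [24]). Indeed, $\mu$ anticommutes with $\bar\sigma=\ell^{-1}\sum_{j=1}^\ell\sigma_j$, so

$$
m\,\langle\mu\rangle^+\le\big[\langle(\bar\sigma-m)^2\rangle^+\big]^{1/2}.
$$

Pinning around two distant sites shows that $\langle\sigma_i\sigma_j\rangle^+\to m^2$ as $|i-j|\to\infty$. The right side therefore tends to zero as $\ell\to\infty$. This contradicts $m>0$.

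*Step 2: the decay is exponential.* Discretize time with step $\varepsilon$, where $1/\varepsilon$ is an integer, and keep first-order Trotter factors. Up to a constant, each space-time link has weight

$$
v_0+v_1(\delta_\sigma+\delta_\tau)+v_2\,\delta_\sigma\delta_\tau,
$$

where $\delta_\sigma$ and $\delta_\tau$ indicate equal spins at its two ends. For spatial links, $(v_0,v_1,v_2)=(1,2\varepsilon(J-K),4\varepsilon K)$. For temporal links it is $(\varepsilon g,\varepsilon(h-g),1)$.

Summing over the spins gives the AT random-cluster measure [25] on two bond configurations,

$$
\phi(\omega,\omega')\propto2^{c(\omega)+c(\omega')}\prod_ev_{\omega_e+\omega'_e},
$$

where $c$ counts clusters and the boundary is wired. For small $\varepsilon$ we have $v_0v_2\ge v_1^2$, so $\phi$ satisfies the FKG lattice condition. In $\Lambda_n$,

$$
\langle\sigma_0\tau_y\rangle^+\le m_n=\phi(0\leftrightarrow\partial\Lambda_n\text{ in }\omega).\tag{12}
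$$

Let $f$ be the indicator of $0\leftrightarrow\partial\Lambda_n$ in $\omega$. Let $\theta_n$ be its mean in the larger box $\Lambda_{2n}$, and put $\theta_0=1$. Then $m_{2n}\le\theta_n\le m_n$. Along the curve (11), each $v_b$ is proportional to $p^b$, up to a factor common to the link. Hence

$$
p\,\theta_n'=\sum_e\operatorname{Cov}(f,\omega_e+\omega'_e)\ge\sum_e\operatorname{Cov}(f,\omega_e).
$$

We now follow Duminil-Copin, Raoufi and Tassion [18]. Their Theorem 1.1 states that, for a monotonic measure and an increasing $f$ with values in $[0,1]$,

$$
\operatorname{Var}f\le\sum_e\delta_e\operatorname{Cov}(f,\omega_e).
$$

Here the sum is over all binary variables, and $\delta_e$ is the probability that a given algorithm determining $f$ queries variable $e$.

For $l=1,\dots,n$, determine $f$ by exploring the $\omega$ clusters of $\partial\Lambda_l$ inside $\Lambda_n$. No $\omega'_e$ is queried. A link is queried only if one of its ends is connected to $\partial\Lambda_l$. For an end at distance $d$ from $\partial\Lambda_l$, comparison with a wired box bounds this probability by $\theta_{\lfloor d/2\rfloor}$. Each value of $\lfloor d/2\rfloor$ occurs for at most four $l$. Averaging over $l$ gives

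$$
p\,\theta_n'\ge\frac{n\,\theta_n(1-\theta_n)}{8\sum_{l<n}\theta_l}.\tag{13}
$$

At fixed $n$, the number of open spatial links and closed temporal links has exponential moments bounded uniformly in $\varepsilon$. So $\theta_n$ and $\theta_n'$ converge as $\varepsilon\to0$, and Eq. (13) holds in continuous time. Moreover, $1-\theta_n\ge1-m_1>0$.

Lemma 3.1 of Ref. [18] applies to any convergent sequence of bounded, increasing, differentiable functions with $\theta_n'\ge\text{const}\cdot n\theta_n/\sum_{l<n}\theta_l$. It provides a threshold below which $\theta_n$ decays exponentially and above which $\lim\theta_n>0$. By Step 1, the threshold is $p=1$. Thus the correlations in Eq. (12) decay exponentially for every $p<1$.

*Step 3: leaving the curve.* Let $(h,K,h,g)$ be as in the lemma. Choose $h_0=h$, $k<h$ close to $K$, and $p<1$ close to $1$. The point (11) then lies within any prescribed distance $\delta$ of $(h,K,h,K)$ in each coordinate. On the segment from this point to $(h,K,h,g)$, Lemma 1 bounds the derivative of $\langle\sigma_0\tau_y\rangle^+$ by

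$$
-(g-K-\delta-\kappa_0\delta)\,D_g .
$$

For small $\delta$ this is nonpositive, for all $n$. So the decay carries over to $(h,K,h,g)$. ∎

#### 5. From decay to the partition function

Take couplings as in the Proposition, and multiply $J$ and $K$ by $r\in[0,1]$. By the Griffiths inequalities, the decay of Lemma 2 holds uniformly in $r$. If $K=0$, compare with a small positive $K$.

Discretize time again, now with exponential Trotter factors. This gives a classical AT model with link couplings $J_e,K_e\ge0$. On temporal links, $e^{4J_e}\simeq1/(\varepsilon g)$ and $e^{4K_e}\simeq g/(\varepsilon h^2)$. Put $s=\sigma\tau$, and let $\chi^\pm_e$ indicate that $s=\pm1$ at both ends of $e$. The weight is

$$
\exp\sum_{e=xy}\big[K_es_xs_y+2J_e(\chi_e^++\chi_e^-)\sigma_x\sigma_y\big].
$$

Given $s$, the spins $\sigma$ form independent Ising ferromagnets on the sets $\{s=1\}$ and $\{s=-1\}$.

The law of $s$ is monotone, as in Ref. [26]. Given the other $s$ variables, the log-odds of $s_x=1$ equal $2\sum_yK_{xy}s_y+G^+-G^-$. Here $G^\pm$ is the increase of the logarithm of the Ising partition function when $x$ is coupled to its neighbors with $s=\pm1$. By the Griffiths inequalities, $G^+$ grows and $G^-$ shrinks when other $s$ variables are raised or the exterior of $\Lambda_n$ is pinned. Holley's theorem [27] therefore couples any space-time torus containing $\Lambda_n$ to the pinned box, with $s_{\rm torus}\le s_{\rm box}$.

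Let $e$ join the sites $0$ and $1$ at time $0$, and let $O=1$ or $O=\sigma_0\sigma_1$. The Griffiths inequalities and the symmetry $\tau\to-\tau$ of the torus give

$$
\langle O\chi_e^-\rangle^+\le\langle O\chi_e^-\rangle_{\rm torus}=\langle O\chi_e^+\rangle_{\rm torus}\le\langle O\chi_e^+\rangle^+ .\tag{14}
$$

These inequalities survive the limit $\varepsilon\to0$. The outer terms differ by $\frac12\langle O(s_0+s_1)\rangle^+$. This equals $\frac12\langle\sigma_0\tau_0+\sigma_1\tau_1\rangle^+$ or $\frac12\langle\tau_0\sigma_1+\sigma_0\tau_1\rangle^+$. Both are $O(e^{-cn})$ for some $c>0$, by Lemma 2.

Now

$$
\frac{\partial_r\ln\mathcal Z_{\rm AT}}{M\beta}=\big\langle2(J\sigma_0\sigma_1+K)(\chi^+_e+\chi_e^-)-K\big\rangle_{\rm torus}.
$$

By Eq. (14), this takes the same value, up to $O(e^{-cn})$, on all tori with $M,\beta\ge3n$. At $r=0$ the sites decouple, and $\ln\mathcal Z_{\rm AT}/(M\beta)=2h+g+O(e^{-c\beta})$. Integrating over $r$, we find a number $f_n$ such that

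$$
\ln\mathcal Z_{\rm AT}(M,\beta)=M\beta f_n+O(n^2e^{-cn}),\qquad3n\le M,\beta\le12n .
$$

By Eq. (6), the same estimate holds for $\ln\mathcal Z(2M,\beta)$ when $M,\beta\in\{3n,6n\}$. The leading terms cancel in $S(6n,3n)$ and $T(12n,3n)$, which proves the Proposition. ∎

### B. $t_p\neq0$

#### 1. Transition driven by the rung coupling

*Proof of Theorem 1.* At $t_p=V_p=0$, $\mathcal Z$ is the product of the partition functions of the legs. The Proposition puts this point in $\mathcal G$. The same holds when all weak bonds, hopping included, are multiplied by $r\in[0,1]$. At $r=0$ the ground state is a product of dimers on the strong bonds. Exactly one dimer joins rungs $L$ and $1$, so $\nu=-1$ by (F4). Part (a) follows from (F1), (F3) and (F5).

For (b), apply (F2) with the rung hopping as $H_0$, and multiply all leg terms by $r\in[0,1]$. The ground space of $H_0$ is one-dimensional, so the projected model has $S=T=1$. The whole family lies in $\mathcal G$ for large $t_p$. At $r=0$, (F4) gives $\nu=+1$.

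For (c), $z_L$ is continuous along the path, because $\Omega$ is unique for $t_p>0$. For large $L$ it is negative at one end and positive at the other. It therefore vanishes somewhere, and there Eq. (4) gives $\Delta_0\le4\pi^2t/L$. ∎

At $V_p=0$, these points lie in a fixed compact subinterval of $0<t_p<\infty$. Any of their accumulation points is a nonzero, finite coupling with no uniformly gapped neighborhood. Part (c) also covers paths through the charge density wave region reported in Ref. [5]. The charge gap may stay open on such a path, but the neutral gap cannot.

The Proposition allows dimerized hopping as well. Taking the interaction equal to twice the hopping on every bond gives the Heisenberg antiferromagnet, after a sublattice rotation. The same proof then shows that the staggered two-leg Heisenberg ladder has a transition at finite, nonzero rung coupling for every nonzero dimerization, as predicted in Ref. [6].

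#### 2. Transition driven by the dimerization

*Proof of Theorem 2.* Apply (F2) with $\Lambda=\lambda$, taking the strong-bond interaction as $H_0$. Multiply the weak bonds and the rungs by $r\in[0,1]$. In the ground space of $H_0$, each strong bond holds one particle and forms a two-level system. Hopping on weak bonds and on rungs projects to zero. Each leg becomes an Ising ring of $M=L/2$ sites with transverse field $t$ and coupling $rV/4<t$.

The free-fermion solution [28] has mode energies of at least $2(t-V/4)$ and an analytic dispersion. It gives

$$
\ln\mathcal Z=M\beta f+O\big(Me^{-c\beta}+M\beta e^{-cM}\big)
$$

for some $f$ and $c>0$, so (3) holds at a large scale. Hence the family lies in $\mathcal G$ for all $\lambda\ge\lambda_0$. At $r=0$, (F4) gives $\nu=-1$.

At $\lambda=1$ the legs are identical, so $z_L\ge0$ by Theorem 4, which is proved below. Thus $z_L$ vanishes in $[1,\lambda_0]$, and Eq. (4) completes the proof. ∎

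If $t_p$ is large, the argument for Theorem 1(b) shows that an interval around $\lambda=1$ is gapped and trivial. The transition then separates two phases that are both proved to be gapped.

#### 3. Wider ladders

*Proof of Theorem 3.* The proof of Theorem 1(a) applies to any $W$. It gives $\nu=(-1)^b$, where $b$ is the number of legs with a strong bond between rungs $L$ and $1$.

For even $W$, we have $b=W/2$. An isolated rung with hopping only is a free-fermion chain without a zero mode, so its ground state is unique. The proof of Theorem 1(b) gives $\nu=+1$ at large $t_p$.

For odd $W$, we have $b=(W-1)/2+b_1$, where $b_1\in\{0,1\}$ is the contribution of leg 1. A rung now has one zero mode,

$$
\xi_\alpha=\sqrt{2/(W+1)}\,\sin(\pi\alpha/2).
$$

It therefore has two ground states $|\pm\rangle$, with $\langle\pm|q_\alpha|\pm\rangle=\pm\xi_\alpha^2/2$. The projected model in (F2) is a single leg with

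$$
t^{\rm eff}=t\sum_\alpha\langle+|a_\alpha^\dagger|-\rangle^2,\qquad V_j^{\rm eff}=\sum_\alpha\xi_\alpha^4V_{\alpha,j}=\frac{2V_{1,j}}{W+1}.
$$

The $V_p$ term projects to a constant. Both states $|\pm\rangle$ have nonnegative amplitudes, and the boson and Jordan-Wigner fermion operators have the same entries up to signs. Hence $\langle+|a^\dagger_\alpha|-\rangle\ge|\xi_\alpha|$ and $t^{\rm eff}\ge t$. The effective leg thus satisfies the Proposition.

It still does so when all leg terms parallel to the weak bonds of leg 1 are multiplied by $r\in[0,1]$. At $r=0$ the ladder splits into blocks of two rungs, and (F4) gives $\nu=(-1)^{b_1}$.

For either parity of $W$, the two signs differ by $(-1)^{\lfloor W/2\rfloor}$. The gap bound follows as in Theorem 1(c). ∎

### C. Uniform dimerization

*Proof of Theorem 4.* We use reflection positivity [29] between the two legs. Consider the closed convex cone generated by the operators $A\otimes\vartheta(A)$, where $A$ acts on one leg. It is closed under products. Its elements have nonnegative trace, since $\operatorname{Tr}[A\otimes\vartheta(A)]=|\operatorname{Tr}A|^2$.

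Identical legs contribute $H_{\rm leg}\otimes1+1\otimes\vartheta(H_{\rm leg})$ to $H$, and the rungs have the form (2). By the Trotter formula, $e^{-\beta H}$ lies in the cone.

Since $\vartheta(iq)=iq$, the cone also contains $U$ and every $e^{i\varphi\sum q}$. Averaging over $\varphi$ shows that it contains the projector $P$ on half filling. Hence $\operatorname{Tr}(UPe^{-\beta H})\ge0$. Dividing by $\operatorname{Tr}(Pe^{-\beta H})$ and letting $\beta\to\infty$ gives $z_L\ge0$. ∎

The proof uses nothing about the size or the pattern of the leg couplings. The absence of a topological phase seen in Ref. [5] for identical legs therefore holds at all such couplings.

## IV. CONCLUSIONS

We have proved that the staggered two-leg ladder has a gapped topological phase, a gapped trivial phase and a transition between them, for every $\lambda\ne1$ with $\min(V,\lambda V)\le2t$. There is thus no threshold in the dimerization, although the hopping is uniform. Near $\lambda=1$ the condition $V\le2t$ is expected to be optimal, since the uniform chain develops density order beyond it [2,3]. We have also established the topological phase at large $\lambda$ for any rung hopping, found the widths at which the Berry phase forces a transition, and ruled out a topological phase for identical legs.

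The proofs do not give the values of the critical couplings, for which the estimates of Ref. [5] remain the reference. They do not show that the transition is unique, and they do not determine its universality class. We have not proved a gap at $\lambda=1$ for intermediate rung hopping such as $t_p=t$; there we have shown only that the ladder cannot be topological. For $W\equiv0,1\pmod4$, equal Berry phases at the two ends do not exclude an even number of transitions in between. These questions, and the two-dimensional limit, remain open.
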